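\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\argmin}{\mathop{\mathrm{arg\,min}}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}

\title[Tikhonov regularization and white noise]{A short proof of convergence for\\
Tikhonov regularization with white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tikhonov regularization with an $H^r$ penalty is considered for the measurement
\[
m=Au+\delta\eps
\]
on a closed manifold. Here $A$ is an injective elliptic pseudodifferential
operator of negative order, and the noise $\eps$ lies in a Sobolev space of
negative order. Kekkonen, Lassas and Siltanen obtained convergence rates as
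$\delta\to0$ using pseudodifferential operators with a spectral parameter.

An elementary proof of their theorem is given. It consists of expanding one
squared norm and truncating one eigenfunction series. The resulting estimate
controls both the regularization error and the propagated noise, and it gives
convergence also at the endpoint indices. In norms stronger than $H^r$, which
the original statement allows for some parameters, the error can be infinite.
The theorem is shown to hold there whenever the error is finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Regularization of data with white noise}
Let $N$ be a closed Riemannian manifold of dimension $d$. Suppose that a
real-valued function $u$ on $N$ is observed through
\begin{equation}\label{model}
m_\delta=Au+\delta\eps,
\end{equation}
where $A$ is a smoothing operator and $\delta>0$ is the noise level. A
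realization $\eps$ of white Gaussian noise almost surely lies in $H^s(N)$ for
$s<-d/2$, but not in $L^2(N)$. The misfit $\|Av-m_\delta\|_{L^2}^2$ is then
infinite. Kekkonen, Lassas and Siltanen \cite{KLS14} therefore drop the part of
the misfit that does not depend on $v$ and set, for $\alpha>0$,
\begin{equation}\label{tikh}
\begin{split}
T_\alpha(m)&=\argmin_{v\in H^r(N)}
\big\{\|Av\|_{L^2}^2-2\bra m,Av\cet+\alpha\|v\|_{H^r}^2\big\}\\
&=\big(A^*A+\alpha(I-\Delta)^r\big)^{-1}A^*m .
\end{split}
\end{equation}
Their main theorem describes the convergence of $T_\alpha(m_\delta)$ to $u$.
The purpose of this paper is to give a short proof of it.

\subsection{Properties of elliptic operators}\label{sec:facts}
Put $\Lambda=(I-\Delta)^{1/2}$. Let $(\phi_j)$ be an orthonormal basis of
$L^2(N)$ with $\Lambda\phi_j=\lambda_j\phi_j$, so that $\lambda_j\ge1$. The norm
of $H^\sigma=H^\sigma(N)$ is
\[
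\|f\|_\sigma=\|\Lambda^\sigma f\|_{L^2}
=\Big(\sum_j\lambda_j^{2\sigma}f_j^2\Big)^{1/2},\qquad f_j=\bra f,\phi_j\cet .
\]
The pairing $\bra\cdot,\cdot\cet$ extends the $L^2$ inner product and identifies
$H^{-\sigma}$ with the dual of $H^\sigma$.

We use only the following textbook facts about pseudodifferential operators;
see \cite[Chapter I, in particular Theorem 8.1]{Shubin}. An operator
$P\in\Psi^\mu(N)$ is bounded from $H^\sigma$ to $H^{\sigma-\mu}$ for every
$\sigma\in\R$. If $P$ is elliptic, these maps have closed range, and every
distribution $v$ with $Pv=0$ is smooth. Moreover, $P^*$ is in $\Psi^\mu(N)$, and
$P^*P\in\Psi^{2\mu}(N)$ is elliptic when $P$ is. None of these facts involves a
parameter.

\subsection{Main result}
The theorem below is \cite[Theorem 1]{KLS14}. All references to that paper are
to its arXiv version.

\begin{theorem}\label{main}
Let $r\ge0$, $s<-d/2$ and $t>\max\{0,-s-r\}$. Suppose that $A\in\Psi^{-t}(N)$ is
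elliptic and is injective on $L^2(N)$. For $u\in H^r$ and $\eps\in H^s$ define
$m_\delta$ by \eqref{model}, and let $\alpha(\delta)=\alpha_0\delta^\kappa$ with
$\alpha_0,\kappa>0$. If
\[
s_1\le s_*:=s-t+\frac{2(t+r)}{\kappa}\qquad\text{and}\qquad s_1\le r,
\]
then $T_{\alpha(\delta)}(m_\delta)\to u$ in $H^{s_1}$ as $\delta\to0$. With
$\zeta=\max\{s_1,-r-2t\}$ and a constant $C$ independent of $\delta$, the error
satisfies the following bounds.
\begin{itemize}
\item[(i)] For $s_1\le s-t$,
\[
\|T_{\alpha(\delta)}(m_\delta)-u\|_{s_1}
\le C\max\big\{\delta^{\frac{\kappa(r-\zeta)}{2(t+r)}},\,\delta\big\}.
\]
\item[(ii)] For $s_1\ge s-t$,
\[
\|T_{\alpha(\delta)}(m_\delta)-u\|_{s_1}
\le C\max\big\{\delta^{\frac{\kappa(r-\zeta)}{2(t+r)}},\,
\delta^{1+\frac{\kappa(s-t-s_1)}{2(t+r)}}\big\}.
\]
\end{itemize}
\end{theorem}

The condition $s_1\le r$ is not written in the statement in \cite{KLS14}. It is
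used in the proof there, as the requirement $\gamma\ge0$, and it follows from
$s_1\le s_*$ when $\kappa\ge2(t+r)/(t+r-s)$, in particular when $\kappa\ge2$. It
cannot be omitted, since for $s_1>r$ the error may be infinite for every
$\delta$. In Section \ref{sec:strong} we show this, and we prove that the
conclusions hold for $r<s_1\le s_*$ whenever the error is finite for small
$\delta$. Thus every true instance of the original statement is covered.

At the endpoints $s_1=s_*$ and $s_1=r$ the bound (ii) does not tend to zero.
Convergence there needs a further argument, which is included below.

\subsection{Literature review}
The proof in \cite{KLS14} treats the two parts of the error separately. For the
noise, $(A^*A)^{-1}(I-\Delta)^r+\alpha^{-1}$ is inverted in the calculus of
pseudodifferential operators with a parameter, and the norm estimates of that
calculus are applied \cite[\S9]{Shubin}. The regularization error is handled
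with fractional powers of operator inequalities. The calculus with a parameter
is used again in \cite{KLS16} for hypoelliptic operators.

A second approach is regularization in Hilbert scales, which goes back to
Natterer \cite{Natterer}; see \cite[Chapter 8]{EHN}, and \cite{Egger,MT} for
large noise. It rests on the Heinz inequality and on the spectral calculus of a
transformed forward operator. Agapiou, Larsson and Stuart \cite{ALS} instead
combine energy estimates with interpolation. In their standard forms both
methods start from the equivalence of $\|Av\|_0$ and $\|v\|_{-t}$, and the
weakest norm they reach is that of $H^{-t}$. The rates in Theorem \ref{main}
continue to improve below this index, and they change form at $s-t$ and
$-r-2t$.

Our proof borrows three ideas. Burger, Helin and Kekkonen \cite{BHK} point out
that the noise and the penalty enter the error equation in the same way and can
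be treated by the same approximation argument. Hofmann and Math\'e \cite{HM}
compare the regularized solution with a smooth auxiliary element in one weak and
one strong norm. The frequency splitting that produces our auxiliary element is
the usual way to estimate a $K$-functional \cite{BL}; for its role in
regularization see \cite{Andreev,MH}. In addition, identity \eqref{square} is an
instance of the classical computation behind resolvent bounds for nonnegative
operators.

The simplification comes from measuring the normal equation in $H^{-r}$, where
its two terms have a nonnegative inner product. This controls the whole range
of norms from $H^{-r-2t}$ to $H^r$ at once. We need no calculus with a
parameter, no Heinz inequality, no interpolation theorem, and no functions of
any operator other than $\Lambda$.

\section{The translation-invariant case}

Throughout the paper we write
\begin{equation}\label{notation}
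p=2(t+r),\qquad a=r-p=-r-2t,\qquad h=\alpha^{1/p}.
\end{equation}
The assumptions of Theorem \ref{main} give $a<s-t<r$.

As a guide to the proof, take $N=\T^d$ and $A=\Lambda^{-t}$. Then
\begin{equation}\label{diagonal}
\big(T_\alpha(m_\delta)-u\big)_j
=\frac{\delta\lambda_j^t\eps_j-\alpha\lambda_j^pu_j}{1+(h\lambda_j)^p}.
\end{equation}
So the error is obtained by applying one low-pass filter to
$\delta\Lambda^t\eps\in H^{s-t}$ and to $\alpha\Lambda^pu\in H^a$. The filter
cuts off near the frequency $1/h$, and gaining $\theta\in[0,p]$ derivatives with
it costs a factor $h^{-\theta}$. This explains both rates and the two thresholds
$s-t$ and $a$. For general $A$ the filter is not diagonal, but we can compare it
with the sharp cutoff at $1/h$.

\section{Proof of the main theorem}\label{sec:proof}

Let $B=A^*A$ and $Z=B+\alpha\Lambda^{2r}$. In the lemmas, $C$ denotes constants
that depend only on $N$, $A$, $r$, $t$ and the Sobolev indices, and $\alpha>0$
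is arbitrary.

We first check that $B:H^\sigma\to H^{\sigma+2t}$ is an isomorphism for every
$\sigma$. If $Bv=0$, then $v$ is smooth and $\|Av\|_0^2=\bra Bv,v\cet=0$, so
$v=0$. Since $B$ is symmetric, a distribution that annihilates its range lies in
its kernel. Hence the range is dense. It is also closed, so $B$ is bijective and
has a bounded inverse.

Next, $\bra Zv,v\cet=\|Av\|_0^2+\alpha\|v\|_r^2$ defines an equivalent Hilbert
norm on $H^r$. By the Riesz representation theorem $Z:H^r\to H^{-r}$ is an
isomorphism, and since $A^*m_\delta\in H^{s+t}\subset H^{-r}$, the unique
minimizer in \eqref{tikh} is $Z^{-1}A^*m_\delta$. We define the filter
\[
R=Z^{-1}B:H^a\to H^r .
\]

\begin{lemma}\label{lem:Z}
If $a\le\sigma\le r$ and $w\in H^r$, then
$h^{\sigma-a}\|w\|_\sigma\le C\|Zw\|_{-r}$.
\end{lemma}

\begin{proof}
The $H^{-r}$ inner product of $Bw$ and $\Lambda^{2r}w$ is
$\bra Bw,w\cet=\|Aw\|_0^2$. Therefore
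\begin{equation}\label{square}
\|Zw\|_{-r}^2=\|Bw\|_{-r}^2+2\alpha\|Aw\|_0^2+\alpha^2\|w\|_r^2 .
\end{equation}
As $\|w\|_a\le C\|Bw\|_{-r}$, we get $\|w\|_a+\alpha\|w\|_r\le C\|Zw\|_{-r}$. For
$b\le\sigma\le b+p$, the inequality $x^{\sigma-b}\le1+x^p$ with $x=h\lambda_j$
gives
\begin{equation}\label{between}
h^{\sigma-b}\|w\|_\sigma\le\|w\|_b+\alpha\|w\|_{b+p}.
\end{equation}
Take $b=a$.
\end{proof}

\begin{lemma}\label{lem:R}
Let $a\le\tau\le r$, $\sigma\le r$ and $f\in H^\tau$. With $x_+=\max\{x,0\}$,
\begin{equation}\label{filter}
\|Rf\|_\sigma\le Ch^{-(\sigma-\tau)_+}\|f\|_\tau .
\end{equation}
If $\sigma>\tau$, then also $\|Rf\|_\sigma=o(h^{\tau-\sigma})$ as $h\to0$.
\end{lemma}

\begin{proof}
The norms increase with the index, so we may assume $\sigma\ge\tau$. Let
$v=\sum_{\lambda_j\le1/h}f_j\phi_j$. Comparing the series term by term, we have
\[
\|v\|_\sigma\le h^{\tau-\sigma}\|f\|_\tau,\qquad
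\alpha\|v\|_r\le h^{\tau-a}\|f\|_\tau,\qquad
\|f-v\|_a\le h^{\tau-a}\|f\|_\tau .
\]
Since $Z(Rf-v)=B(f-v)-\alpha\Lambda^{2r}v$, Lemma \ref{lem:Z} gives
\[
h^{\sigma-a}\|Rf-v\|_\sigma\le C\big(\|f-v\|_a+\alpha\|v\|_r\big)
\le Ch^{\tau-a}\|f\|_\tau .
\]
Together with the bound for $\|v\|_\sigma$ this proves \eqref{filter}.

Now let $\sigma>\tau$ and $g\in H^\sigma$. Applying \eqref{filter} to
$f-g\in H^\tau$ and to $g\in H^\sigma$, we get
\begin{equation}\label{density}
h^{\sigma-\tau}\|Rf\|_\sigma\le C\|f-g\|_\tau+Ch^{\sigma-\tau}\|g\|_\sigma .
\end{equation}
Let $h\to0$, and then let $g\to f$ in $H^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta=B^{-1}A^*\eps\in H^{s-t}$ and $\xi=B^{-1}\Lambda^{2r}u\in H^a$. From
$Z(T_\alpha(m_\delta)-u)=\delta A^*\eps-\alpha\Lambda^{2r}u$ we obtain
\begin{equation}\label{error}
T_\alpha(m_\delta)-u=\delta R\eta-\alpha R\xi .
\end{equation}
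Apply Lemma \ref{lem:R} with $\sigma=s_1$, taking $\tau=s-t$ for $\eta$ and
$\tau=a$ for $\xi$. Since $\alpha h^{-(s_1-a)_+}=h^{r-\zeta}$, it gives
\[
\|T_\alpha(m_\delta)-u\|_{s_1}
\le C\delta h^{-(s_1-s+t)_+}\|\eps\|_s+Ch^{r-\zeta}\|u\|_r .
\]
Substituting $h=\alpha_0^{1/p}\delta^{\kappa/p}$ yields (i) and (ii).

The first term on the right tends to zero if $s_1<s_*$, and the second if
$s_1<r$. At the endpoints we use the last claim of Lemma \ref{lem:R}. If
$s_1=s_*$, then $\delta\|R\eta\|_{s_1}=o(\delta h^{s-t-s_*})=o(1)$. If $s_1=r$,
then $\alpha\|R\xi\|_{s_1}=o(\alpha h^{a-r})=o(1)$. Hence \eqref{error} tends to
zero in $H^{s_1}$ in all cases.
\end{proof}

\section{Norms stronger than the penalty norm}\label{sec:strong}

This section is not needed for Theorem \ref{main}. It settles the remaining
indices $r<s_1\le s_*$ that the statement in \cite{KLS14} allows.

\subsection{A model problem: deblurring on the circle}
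Let $N=\T^1$, $A=(I-\Delta)^{-1}$, $r=0$, $s=-1$ and $\kappa=1$. Then $t=2$ and
$s_*=1$. By \eqref{diagonal},
\[
T_\alpha(m_\delta)_j=\frac{u_j+\delta\lambda_j^2\eps_j}{1+\alpha\lambda_j^4},
\]
so $T_\alpha(m_\delta)\in H^1$ for all $u\in L^2$ and $\eps\in H^{-1}$. If $u$ is
the indicator function of a half circle, then $u\notin H^1$. The error in
$H^{s_*}$ is then infinite for every $\delta$.

The same happens for any admissible $A$ and any $s_1>r$. Indeed,
\[
\alpha\Lambda^{2r}T_\alpha(m_\delta)=A^*m_\delta-BT_\alpha(m_\delta)\in H^{s+t},
\]
so $T_\alpha(m_\delta)\in H^{s+t+2r}$. The index $q=\min\{s_1,s+t+2r\}$ exceeds
$r$, and for $u\in H^r\setminus H^q$ the error is never in $H^{s_1}$.

\subsection{Convergence when the error is finite}
This is the only way in which the original statement can fail.

\begin{proposition}\label{prop}
Keep the assumptions of Theorem \ref{main}, but let $r<s_1\le s_*$. If
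$T_{\alpha(\delta)}(m_\delta)-u\in H^{s_1}$ for all small $\delta$, then it tends
to zero in $H^{s_1}$, and {\rm(ii)} holds for small $\delta$.
\end{proposition}

\begin{proof}
We first extend Lemma \ref{lem:R}. The operator $Q=B^{-1}\Lambda^{2r}$ is an
isomorphism $H^{\tau+p}\to H^\tau$ for every $\tau$, and $R$ is the inverse of
$I+\alpha Q:H^r\to H^a$. Thus $Rf=Q^{-1}RQf$ for $f\in H^r$. It follows that the
bound $\|Rf\|_\tau\le C\|f\|_\tau$ passes from $\tau\ge a$ to $\tau+p$. By Lemma
\ref{lem:R} it holds for $\tau\in[a,a+p]$, and hence it holds for all
$\tau\ge a$. The identity $\alpha Rf=Q^{-1}(f-Rf)$ then gives
$\alpha\|Rf\|_{\tau+p}\le C\|f\|_\tau$. By \eqref{between}, estimate
\eqref{filter} holds whenever $a\le\tau\le\sigma\le\tau+p$, and \eqref{density}
gives
\begin{equation}\label{extended}
\|Rf\|_\sigma=o(h^{\tau-\sigma}),\qquad f\in H^\tau,\quad a\le\tau<\sigma\le\tau+p .
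\end{equation}

Applying $I+\alpha Q$ to \eqref{error} shows that
$\eta-\alpha_0\delta^{\kappa-1}\xi\in H^{s_1-p}$ for all small $\delta$. If
$\kappa\ne1$, two values of $\delta$ give $\eta,\xi\in H^{s_1-p}$. If $\kappa=1$,
then $s_1-p\le s-t$, so $\eta\in H^{s_1-p}$ and again $\xi\in H^{s_1-p}$. Use
\eqref{extended} with $\sigma=s_1$, taking $\tau=s_1-p$ for $\xi$ and
$\tau=\max\{s-t,s_1-p\}$ for $\eta$. We obtain
\[
\alpha\|R\xi\|_{s_1}=o(1),\qquad
\delta\|R\eta\|_{s_1}=o(\delta h^{s-t-s_1})=o(1),
\]
which proves the convergence. The bound (ii) follows, because its right side is
at least $C$ when $s_1>r$ and $\delta\le1$.
\end{proof}

\section{Conclusion}

The error of Tikhonov regularization is the image of two distributions under a
single filter $R$. One comes from the noise and the other from the penalty.
Identity \eqref{square} allows $R$ to be compared with a sharp frequency cutoff,
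and both rates of \cite{KLS14}, together with convergence at the endpoints,
follow from this comparison. Ellipticity enters only through the fact that
$A^*A$ is an isomorphism between Sobolev spaces.

\begin{thebibliography}{99}

\bibitem{ALS} S. Agapiou, S. Larsson and A. M. Stuart, \emph{Posterior
contraction rates for the Bayesian approach to linear ill-posed inverse
problems}, Stochastic Process. Appl. \textbf{123} (2013), 3828--3860.

\bibitem{Andreev} R. Andreev, \emph{Tikhonov and Landweber convergence rates:
characterization by interpolation spaces}, arXiv:1503.05742.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An
Introduction}, Springer, 1976.

\bibitem{BHK} M. Burger, T. Helin and H. Kekkonen, \emph{Large noise in
variational regularization}, arXiv:1602.00520.

\bibitem{Egger} H. Egger, \emph{Regularization of inverse problems with large
noise}, J. Phys. Conf. Ser. \textbf{124} (2008), 012022.

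\bibitem{EHN} H. W. Engl, M. Hanke and A. Neubauer, \emph{Regularization of
Inverse Problems}, Kluwer, 1996.

\bibitem{HM} B. Hofmann and P. Math\'e, \emph{Tikhonov regularization with
oversmoothing penalty for non-linear ill-posed problems in Hilbert scales},
arXiv:1705.03289.

\bibitem{KLS14} H. Kekkonen, M. Lassas and S. Siltanen, \emph{Analysis of
regularized inversion of data corrupted by white Gaussian noise}, Inverse
Problems \textbf{30} (2014), 045009; arXiv:1311.6323.

\bibitem{KLS16} H. Kekkonen, M. Lassas and S. Siltanen, \emph{Posterior
consistency and convergence rates for Bayesian inversion with hypoelliptic
operators}, arXiv:1507.01772.

\bibitem{MT} P. Math\'e and U. Tautenhahn, \emph{Regularization under general
noise assumptions}, Inverse Problems \textbf{27} (2011), 035016.

\bibitem{MH} P. Miller and T. Hohage, \emph{Convergence rates for oversmoothing
Banach space regularization}, arXiv:2203.02339.

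\bibitem{Natterer} F. Natterer, \emph{Error bounds for Tikhonov regularization
in Hilbert scales}, Applicable Anal. \textbf{18} (1984), 29--37.

\bibitem{Shubin} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral
Theory}, 2nd ed., Springer, 2001.

\end{thebibliography}

\end{document}
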